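\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\EuScript{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RE}{\textsf{RE}}
\newcommand{\RC}{\textsf{RC}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Paragraph}[1]{\paragraph{\sffamily\textbf{#1.}}}

\title{Coresets for Uncertain Data Are as Small as\\ Coresets for Certain Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that uncertainty costs only a constant factor in coresets for expected range counts, in every range space. Suppose that all finite sets of ordinary points have $\eps$-samples of size $m$. Then every set of uncertain points has a weighted subset of size $O(m)$ that preserves all expected range counts up to a fraction $100\eps$. The constants are absolute, and the distribution of each point is arbitrary. Given the matrix of probabilities, the coreset is found by random sampling and linear programming. For axis-aligned rectangles in $\R^d$, $d\ge2$, the optimal size is $\Theta(\eps^{-1}\log^{d-1/2}(1/\eps))$. We also show that relative-error coresets for any sum of nonnegative costs, such as a clustering cost, carry over to uncertain points with one extra logarithmic factor. For threshold queries, no bound independent of the distributions is possible.
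\end{abstract}

\noindent\textbf{Keywords:} uncertain data, coresets, discrepancy, Radon partitions

\section{Introduction}

A \emph{coreset} is a small part of a data set that answers a family of queries almost as well as the whole. For counting queries the standard notion is the $\eps$-sample~\cite{VC71}. Let $(X,\A)$ be a range space, that is, a set $X$ with a family $\A$ of subsets. An \emph{$\eps$-sample} of a finite set $P\subset X$ is a subset $S\subset P$ with
\[
\sup_{r\in\A}\left|\frac{|P\cap r|}{|P|}-\frac{|S\cap r|}{|S|}\right|\le\eps .
\]
Random sampling gives size $O(1/\eps^2)$ for bounded VC-dimension. Discrepancy theory does better: $O(\eps^{-2d/(d+1)})$ for halfspaces in $\R^d$~\cite{Mat95}, and $O(\eps^{-1}\log^{d-1/2}(1/\eps))$ for axis-aligned rectangles~\cite{Nik17}.

\Paragraph{Uncertain points}
An \emph{uncertain point} $p$ is a probability distribution $\mu_p$ on $X$, for which we assume the ranges are measurable. A \emph{certain} point is a point mass. A coreset of uncertain points must keep or discard each distribution as a whole.

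Abdullah, Daruki and Phillips~\cite{ADP13} introduced such coresets for points with $k$ equally likely locations. For expected counts they obtained size $O(\eps^{-2}(\nu+\log k))$ in VC-dimension $\nu$, and $O((\sqrt k/\eps)\log^{(3d-1)/2}(k/\eps))$ for rectangles. They asked for tighter bounds in other range spaces, whether the dependence on $k$ can be removed, and whether other queries such as clustering admit coresets. Extent queries were later treated in~\cite{HLPW16}. Behind these questions is a general one: is uncertain data harder to summarize than certain data?

\subsection{Problem Statement}

Let $P$ be a finite set of uncertain points with weights $w_p\ge0$. A coreset is a subset $T\subset P$ with new nonnegative weights. For the first two query types below, taken from~\cite{ADP13}, the weights of $P$ and of $T$ each sum to $1$.
\begin{itemize}
\item[\RE:] The expected fraction of $P$ in a range $r$ is $E_{r(P)}=\sum_p w_p\,\mu_p(r)$. We call $T$ an \emph{$\eps$-\RE{} coreset} if $|E_{r(P)}-E_{r(T)}|\le\eps$ for all $r\in\A$. When the points are certain, we call it a \emph{weighted $\eps$-sample}.
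\item[\RC:] Let $G_{P,r}(\tau)$ be the total weight of the points with $\mu_p(r)\ge\tau$. We call $T$ an \emph{$\eps$-\RC{} coreset} if $|G_{P,r}(\tau)-G_{T,r}(\tau)|\le\eps$ for all $r$ and $\tau$.
\item[Cost:] Let $\EuScript{C}$ be a family of nonnegative functions on $X$. We call $T$ a \emph{relative $\eps$-coreset} if it preserves $\sum_p w_p\int c\,d\mu_p$ within a factor $1\pm\eps$ for all $c\in\EuScript{C}$.
\end{itemize}

Our coresets are weighted, whereas those of~\cite{ADP13} are not. There is a reason for this: halving without weights really is harder for uncertain points. Lay the three permutations of Newman, Neiman and Nikolov~\cite{NNN12} side by side on a line. This gives $n$ points with $k=3$ such that every two-coloring has expected imbalance $\Omega(\log n)$ in some interval. For certain points the imbalance can always be made $1$.

\Paragraph{Simple example}
One might take an $\eps$-sample of all possible locations and keep the points that own them. This fails already on the line with $k=2$. Let $p_i$ lie at $i$ or at $n+\sigma(i)$, for a permutation $\sigma$, and sample every $(\eps n)$th location. Suppose $\sigma$ sends the $1/\eps$ sampled indices in the left half to $1,\dots,1/\eps$. Then the owners put at least a quarter of their mass on $[n+1,n+1/\eps]$, while $P$ puts only $1/(2\eps n)$ there. A point chosen for one location brings its other locations along.

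\subsection{Our Results}

Our main result compares uncertain and certain data directly.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $(X,\A)$ be any range space and let $\eps>0$. If every finite set of certain points has a weighted $\eps$-sample of size at most $m$, then every finite weighted set of uncertain points has a $100\eps$-\RE{} coreset of size at most $Cm$.
\end{theorem}

Certain points are a special case, so this is optimal up to the two constants, in each range space and at each accuracy. The distributions may be continuous. For a finite list of ranges the coreset can be computed from the numbers $\mu_p(r)$ alone, without knowing $m$. The same conclusion holds, with error $400\eps$, if certain data has any summary of $m$ bits, whether or not it is a subset (Corollary~\ref{cor:all}). For rectangles we obtain the tight size $\Theta(\eps^{-1}\log^{d-1/2}(1/\eps))$ (Theorem~\ref{thm:rect}).

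Threshold queries behave differently: $\RC$ coresets for intervals can require $\Omega(\sqrt k/\eps)$ points (Theorem~\ref{thm:rc}). For sums of costs we transfer relative coresets from certain to uncertain points, losing one logarithmic factor (Theorem~\ref{thm:cost}).

The closest earlier work is by Dadush, Nikolov, Talwar and Tomczak-Jaegermann~\cite{DNTT18}. They showed that a volumetric lower bound on discrepancy is unchanged when vectors are replaced by convex combinations. They deduced that hereditary discrepancy grows by at most a logarithmic factor. When good discrepancy bounds hold at all scales, their results already lead to $k$-free upper bounds. We borrow their use of a convexity theorem of Busemann and Ball.

Theorem~\ref{thm:main} assumes much less, namely one bound on coreset size at one accuracy, and this creates two difficulties. First, small coresets do not imply that the relevant volume is large, since a few long directions can make it arbitrarily small. We compare volumes in two different dimensions so that these directions cancel. Second, repeated halving adds up errors over all scales~\cite{CM96,RR22}. We replace it by a recursion in which the errors contract.

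\section{Discrepancy and Radon Partitions}\label{sec:radon}

Associate with an uncertain point $p$ the vector $v_p=(\mu_p(r))_{r\in\A}$, measured in the maximum norm. An $\RE$ coreset is then a sparse approximation of the convex combination $\sum_p w_pv_p$. We work in an arbitrary real normed space.

Call vectors $v_1,\dots,v_n$ \emph{$\gamma$-separated} if
\[
\Big\|\sum_i a_iv_i\Big\|>\frac\gamma2\,\|a\|_1\qquad\text{for all }a\ne0\text{ with }\sum_i a_i=0 .
\]
Equivalently, the convex hulls of any two disjoint nonempty subfamilies are more than $\gamma$ apart, so there is no approximate Radon partition. Let $\rad_\gamma(V)$ be the largest size of a $\gamma$-separated subset of a nonempty set $V$. This is a shattering dimension of linear functionals; see~\cite{MS04,IJN26,IK26}.

\begin{lemma}\label{lem:lower}
The average of $n$ $\gamma$-separated vectors is at distance more than $\gamma/2$ from every convex combination of at most $n/2$ of them.
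\end{lemma}
\begin{proof}
The difference $a$ of the two coefficient vectors sums to zero. Its positive part has mass at least $1/2$, so $\|a\|_1\ge1$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $V$ be the set of vectors of the certain points of $(X,\A)$.
\begin{itemize}
\item[(a)] If every finite set has a weighted $\eps$-sample of size at most $m$, then $\rad_{2\eps}(V)<2m$.
\item[(b)] If every finite set $P$ has a $b$-bit encoding that determines all $|P\cap r|/|P|$ within $\eps$, then $\rad_{8\eps}(V)=O(b+1)$.
\item[(c)] If every $n$-point set has a $\pm1$ coloring of discrepancy at most $D$ on $\A\cup\{X\}$, where $0<D\le n/2$, then $\rad_{8D/n}(V)<n$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:lower}.

For (b), take an $8\eps$-separated set of even size $n$. A greedy choice gives $2^{\Omega(n)}$ subsets of size $n/2$ with pairwise symmetric differences of size at least $n/4$. Their uniform distributions are at $\ell_1$-distance at least $1/2$. Any two therefore differ by more than $2\eps$ on some range, and need different encodings.

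For (c), subtract from the coloring its mean, which is at most $D/n\le1/2$ in absolute value. The resulting vector $a$ sums to zero and satisfies $\|a\|_1\ge n/2$ and $\|\sum a_iv_i\|\le2D$.
\end{proof}

\Paragraph{From Radon partitions to coresets}
Lemma~\ref{lem:lower} has a converse, which takes the place of merge-reduce in our construction. We prove it in Appendix~\ref{app}.

\begin{theorem}\label{thm:cara}
Let $v_1,\dots,v_n$ be vectors with $\rad_\gamma(\{v_i\})\le\rho$, and let $0<\eta\le1$. Every convex combination of them is within $(1+\eta)\gamma$ of a convex combination of $O(\rho/\eta)$ of the vectors that it uses.

For explicit vectors in the maximum norm, a randomized algorithm finds the combination by solving $O(\log^3n)$ linear programs of polynomial size. It is given $\gamma$ and $\eta$ but not $\rho$. It always meets the error bound, and it meets the size bound with probability at least $1-1/n$.
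\end{theorem}

\section{\RE{} Coresets}

Vectors of uncertain points are averages of vectors of certain points. So the heart of Theorem~\ref{thm:main} is the following geometric statement.

\begin{theorem}\label{thm:hull}
For every nonempty set $V$ in a normed space and every $\gamma>0$,
\[
\rad_{49\gamma}(\conv V)=O(\rad_\gamma(V)),
\]
with an absolute implied constant.
\end{theorem}

\subsection{A Volume and its Properties}

Any finite subset of $\conv V$ lies in the hull of finitely many points of $V$. We may therefore assume that $V$ is finite, and work in its span $Y$. Put $\eps=49\gamma/48$. By Theorem~\ref{thm:cara} there is $m=O(\rad_\gamma(V))$ such that every convex combination of points of $V$ is within $\eps$ of a convex combination of at most $m$ of them. Set
\[
f=2m,\qquad n=32f,\qquad N=f+n .
\]
We will show that $\conv V$ contains no $n$ points that are $48\eps$-separated.

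Let $B^j$ be the unit $\ell_1$-ball of $\R^j$. For a tuple $z\in Y^j$ define
\[
K(z)=\Big\{a\in B^j:\Big\|\sum_i a_iz_i\Big\|\le\eps\Big\},\qquad
\beta(z)=\frac{\vol K(z)}{\vol B^j},\qquad
\beta_j=\min_{z\in V^j}\beta(z).
\]
Each $K(z)$ is a symmetric convex body, so $\beta_j>0$.

We use two facts from convex geometry.
\begin{itemize}
\item[(F1)] (Busemann, Ball~\cite{Bal88}.) If $g$ is an even log-concave function on a finite-dimensional space and $0<\int g<\infty$, then $x\mapsto(\int_\R g(sx)\,ds)^{-1}$ is a norm.
\item[(F2)] (Rogers and Shephard~\cite{RS58} for the lower bound, Brunn's theorem for the upper.) If $K\subset\R^N$ is a symmetric convex body, $E$ is an $f$-dimensional subspace, and $\Pi$ is the projection of $K$ onto $E^\perp$, then
\[
\tbinom Nf^{-1}\vol(K\cap E)\vol\Pi\le\vol K\le\vol(K\cap E)\vol\Pi .
\]
\end{itemize}
For $z\in Y^N$ and $S\subset[N]$ with $|S|=f$, let $z_S$ be the subtuple indexed by $S$. Let $\Pi_S$ be the projection of $K(z)$ onto the other $n$ coordinates, and let $\pi_S=\vol\Pi_S/\vol B^n$. Since $\vol B^j=2^j/j!$, we have $\vol B^f\vol B^n=\binom Nf\vol B^N$. Hence (F2) reads
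\begin{equation}\label{eq:rs}
\beta(z_S)\,\pi_S\le\beta(z)\le\tbinom Nf\,\beta(z_S)\,\pi_S .
\end{equation}

The first lemma says that averaging cannot decrease the minimum volume. This is the step modeled on~\cite{DNTT18}.

\begin{lemma}\label{lem:convex}
Every $z\in(\conv V)^N$ satisfies $\beta(z)\ge\beta_N$.
\end{lemma}
\begin{proof}
Fix $z_2,\dots,z_N$. For $(s,y)\in\R\times Y$ let
\[
g(s,y)=\vol\Big\{(a_2,\dots,a_N):|s|+\sum_{i\ge2}|a_i|\le1,\ \Big\|y+\sum_{i\ge2}a_iz_i\Big\|\le\eps\Big\}.
\]
This is a marginal of the indicator of a symmetric convex body, so it is even and log-concave with positive finite integral. Since $\vol K(z)=\int_\R g(s,sz_1)\,ds$, fact (F1) shows that $1/\beta(z)$ is convex in $z_1$. The same holds for every coordinate. We can thus replace the $z_i$ one at a time by points of $V$ without increasing $\beta$.
\end{proof}

Next, sparse approximation limits how fast the minimum can fall as the dimension grows.

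\begin{lemma}\label{lem:slow}
$\beta_N\ge2^{-n}\binom Nf^{-2}\beta_f$.
\end{lemma}
\begin{proof}
Fix $z\in V^N$ and let $a\in B^N$. Approximate the positive and negative parts of $a$ separately, each with at most $m$ terms. This gives $b\in B^N$, supported in some set $S$ of size $f$, with $\|\sum(a_i-b_i)z_i\|\le\eps$. Then $(a-b)/2\in K(z)$, so the restriction of $a$ to the complement of $S$ lies in $2\Pi_S$. Therefore $B^N$ is covered by the $\binom Nf$ sets $B^f\times2\Pi_S$, where the first factor occupies the coordinates in $S$. Comparing volumes gives
\[
1\le\sum_S\tbinom Nf\,2^n\pi_S .
\]
So $\pi_S\ge2^{-n}\binom Nf^{-2}$ for some $S$. Now apply the left inequality of \eqref{eq:rs} and $\beta(z_S)\ge\beta_f$.
\end{proof}

On the other hand, appending separated points shrinks the volume quickly, whatever they are appended to.

\begin{lemma}\label{lem:fast}
If $u\in Y^n$ is $48\eps$-separated and $y\in Y^f$ is arbitrary, then
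\[
\beta(y,u)\le\tbinom Nf\,17^{f+1}\,4^{-n}\,\beta(y).
\]
\end{lemma}
\begin{proof}
Let $K=K(y,u)$, and write its points as $x=(c,a)\in\R^f\times\R^n$. Define the linear map $L(c,a)=(c,\sum_ia_i)\in\R^{f+1}$. By the usual packing argument, the symmetric convex body $L(K)$ is covered by at most $17^{f+1}$ translates of $\frac18L(K)$ with centers in $L(K)$. For each center fix a preimage $x_0\in K$.

Every $x\in K$ then satisfies $L(x)=L(x_0)+\frac18L(x')$ for one of these $x_0$ and some $x'\in K$. The point $x-x_0-\frac18x'$ lies in $3K$ and in the kernel of $L$. It therefore has the form $(0,a)$ with $\sum a_i=0$ and $\|\sum a_iu_i\|\le3\eps$. Separation gives $\|\sum a_iu_i\|\ge24\eps\|a\|_1$, so $\|a\|_1\le1/8$.

Since $\|x'\|_1\le1$, the last $n$ coordinates of $x$ are within $\ell_1$-distance $1/4$ of those of $x_0$. Hence $\pi_{[f]}\le17^{f+1}4^{-n}$, and the right inequality of \eqref{eq:rs} completes the proof.
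\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Suppose $u\in(\conv V)^n$ is $48\eps$-separated, and choose $y\in V^f$ with $\beta(y)=\beta_f$. The three lemmas give
\[
2^{-n}\tbinom Nf^{-2}\beta_f\le\beta_N\le\beta(y,u)\le\tbinom Nf\,17^{f+1}4^{-n}\beta_f .
\]
We have no useful lower bound on $\beta_f$, but it is positive and cancels. This leaves $2^n\le\binom Nf^317^{f+1}$. Now $\binom Nf\le(33e)^f<2^{7f}$ and $17^{f+1}\le17^{2f}<2^{9f}$. Thus $2^{32f}<2^{30f}$, a contradiction. Since $48\eps=49\gamma$, we conclude that $\rad_{49\gamma}(\conv V)<64m$.
\end{proof}

\subsection{$\eps$-\RE{} Coresets for Every Range Space}

\begin{theorem}\label{thm:re}
Let $V$ be the set of vectors of the certain points of $(X,\A)$, and suppose $\rad_\gamma(V)\le\rho$ for some $\gamma>0$. Then every finite weighted set of uncertain points has a $50\gamma$-\RE{} coreset of size $O(\rho)$.
\end{theorem}
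\begin{proof}
Consider uncertain points $p_1,\dots,p_s$ whose vectors are $49\gamma$-separated. The set of $a$ with $\sum a_i=0$ and $\|a\|_1=1$ is compact. It is covered by the open sets $\{a:|\sum a_i\mu_{p_i}(r)|>49\gamma/2\}$ for $r\in\A$. So the vectors remain $49\gamma$-separated when restricted to some finite family $\A'\subset\A$.

Let $V'\subset\{0,1\}^{\A'}$ be the restriction of $V$. Restriction does not increase norms, so $\rad_\gamma(V')\le\rho$. The ranges of $\A'$ cut $X$ into finitely many measurable cells, one for each element of $V'$. Hence each restricted $v_{p_i}$ lies in $\conv V'$, and Theorem~\ref{thm:hull} gives $s=O(\rho)$.

Now apply Theorem~\ref{thm:cara} to the vectors of the input, with $49\gamma$ in place of $\gamma$ and $\eta=1/49$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:three}(a) with $\gamma=2\eps$. Only the last line of the proof has to be carried out to build the coreset, so the algorithm of Theorem~\ref{thm:cara} applies. The other two parts of Lemma~\ref{lem:three} give the following.

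\begin{corollary}\label{cor:all}
Under the hypothesis of Lemma~\ref{lem:three}(b), uncertain points have $400\eps$-\RE{} coresets of size $O(b+1)$. Under that of Lemma~\ref{lem:three}(c), they have $(400D/n)$-\RE{} coresets of size $O(n)$.
\end{corollary}

For example, intervals have $\eps$-\RE{} coresets of size $O(1/\eps)$. Halfspaces in $\R^d$, $d\ge2$, have discrepancy $O(n^{1/2-1/(2d)})$~\cite{Mat95}, which gives size $O(\eps^{-2d/(d+1)})$.

\subsection{$\eps$-\RE{} Coresets for Rectangles in $\R^d$}

Fix $d\ge2$; constants in this subsection depend on $d$. Nikolov~\cite{Nik17} proved that any $n\ge2$ points have discrepancy at most $C_d\log^{d-1/2}n$ for rectangles. This was recently shown to be tight~\cite{Wei26,Wen26,Lei26}. We need the robust form due to Lei~\cite[Theorem~1.1]{Lei26}. There are $c_d>0$ and $0<\eta<1$ such that, for all large $n$, some $n$-point set $P$ has the following property: every coloring of every subset of at least $(1-\eta)n$ points has discrepancy at least $c_d\log^{d-1/2}n$.

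\begin{theorem}\label{thm:rect}
For axis-aligned rectangles in $\R^d$ and small $\eps$, the worst-case size of a smallest $\eps$-\RE{} coreset is $\Theta(\eps^{-1}\log^{d-1/2}(1/\eps))$.
\end{theorem}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:all} and Nikolov's theorem.

For the lower bound take Lei's set $P$ and write $\ell=\log^{d-1/2}n$. Fix $0<\theta<1$ with $2(1+C_d)\theta<c_d$. Suppose that $\eps\le\theta\ell/n$ and that every nonempty $I\subset P$ has a weighted $\eps$-sample of size at most $\delta n$, where $\delta$ is a small constant chosen below.

Scale the weights of this sample to have total $|I|$. By~\cite{LSV86}, any vector in $[0,1]^s$ can be rounded to $\{0,1\}^s$ with error at most the hereditary discrepancy. We can therefore round each weight up or down to a multiple of $\theta$, changing each count by at most $\theta C_d\ell$. The rounded sample determines every $|I\cap r|$ within $(1+C_d)\theta\ell$. The number of possible rounded samples is at most
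\[
\binom{n}{\lfloor\delta n\rfloor}\binom{\lfloor n/\theta+2\delta n\rfloor}{\lfloor\delta n\rfloor}\le e^{\eta^2n/4}
\]
if $\delta$ is small enough. So at least $2^ne^{-\eta^2n/4}$ subsets share one rounded sample.

By Kleitman's theorem~\cite{Kle66}, a family of subsets of $P$ with pairwise Hamming distances at most $2s<n$ has at most $\sum_{i\le s}\binom ni$ members. For $s=\lceil(1-\eta)n/2\rceil$ this is $O(2^ne^{-\eta^2n/2})$. Hence two subsets $I,J$ with the same rounded sample satisfy $|I\triangle J|\ge(1-\eta)n$. Color $I\setminus J$ with $+1$ and $J\setminus I$ with $-1$. The discrepancy is at most $2(1+C_d)\theta\ell<c_d\ell$, a contradiction.

So some set needs more than $\delta n$ points. Take the largest $n$ with $\eps\le\theta\ell/n$.
\end{proof}

\section{\RC{} Coresets}

An $\RC$ query assigns $0$ or $1$ to each uncertain point, so Section~\ref{sec:radon} applies to these vectors too. But the value $0$ or $1$ is not an average over locations, and the analogue of Theorem~\ref{thm:main} is false.

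\begin{theorem}\label{thm:rc}
Let $k$ be a power of two, and consider intervals on the line and points with $k$ equally likely locations. If $k\le1/(16\eps^2)$, then some input has no $\eps$-\RC{} coreset of size at most $\sqrt k/(16\eps)$. If $k\ge2$ and $\eps<1/2$, then some input has none of size at most $\frac12\log_2k$.
\end{theorem}
\begin{proof}
Given any sets $S_1,\dots,S_k$ of indices, place the $j$th location of $p_i$ at $2j-1$ if $i\in S_j$, and at $2j$ otherwise. The interval $[0,2j-1]$ with threshold $j/k$ selects exactly $S_j$. The interval $[0,2k]$ with threshold $1$ selects all the points.

Let the $S_j$ be all subsets of $\log_2k$ indices. The points are then $\gamma$-separated for every $\gamma<1$, and Lemma~\ref{lem:lower} gives the second claim.

For the first, let $S_j$ be the set of $+1$ entries in row $j$ of a $k\times k$ Hadamard matrix $H$. Place $s=\lfloor1/(4\eps\sqrt k)\rfloor$ copies of this block far apart. Any coefficient vector $a$ has a block $a'$ with $\|a'\|_1\ge\|a\|_1/s$, and
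\[
\|Ha'\|_\infty\ge\|a'\|_2\ge\|a'\|_1/\sqrt k .
\]
Each entry of $Ha'$ is twice the value of one query minus the value of another. So some query has absolute value at least $\|a\|_1/(3s\sqrt k)$. The $sk$ points are therefore $2\eps$-separated. By Lemma~\ref{lem:lower}, a coreset needs more than $sk/2\ge\sqrt k/(16\eps)$ of them.
\end{proof}

In particular, the sampling bound for $\RC$ coresets in~\cite[Section~4]{ADP13}, which is stated without dependence on $k$, must include one.

\section{Cost Coresets}

We now turn to relative error. Here the uncertain points have finite supports of arbitrary size, and logarithms are in base $2$. Suppose that for each $0<\delta\le1/2$, every finite weighted set of certain points has a relative $\delta$-coreset for $\EuScript{C}$ of size at most $m(\delta)$, a positive integer. The next lemma uses Beck's pigeonhole method~\cite{Bec81}, with coresets serving as short descriptions of subsets.

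\begin{lemma}\label{lem:step}
There is an absolute constant $C$ such that, if $m\ge m(\delta)$ is an integer and $n\ge Cm\log(m/\delta)$, then any $n$ weighted uncertain points have a relative $8\delta$-coreset of size at most $7n/8$.
\end{lemma}
\begin{proof}
Let $g_i=w_i\mu_{p_i}$, let $g_I=\sum_{i\in I}g_i$, and let $g=g_{[n]}$. Write $g(c)$ for $\int c\,dg$. Replace each $g_i$ by a relative $\delta$-coreset. Together these use a pool of at most $nm$ locations. For each $I\subset[n]$, let $\nu_I$ be a relative $\delta$-coreset of the sum of the replacements with $i\in I$. It uses at most $m$ locations of the pool, and for all $c$,
\[
|\nu_I(c)-g_I(c)|\le3\delta\,g(c),\qquad\nu_I(c)\le3g(c).
\]

Discard the locations at which every $c$ vanishes. For each remaining location $x$ of the pool, let $s_x=\sup\{c(x)/g(c):g(c)>0\}$. This is positive and finite because $x\in\supp g$. The weight of $x$ in $\nu_I$ is at most $3/s_x$. Round it down to a multiple of $\delta/(ms_x)$. In total this changes $\nu_I(c)$ by at most $\delta g(c)$.

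There are at most $(1+3nm^2/\delta)^m\le2^{n/10}$ possible results, if $C$ is large. So at least $2^{0.9n}$ sets $I$ share a result. A Hamming ball of radius $n/4$ has at most $2^{0.82n}$ elements, so two of these sets satisfy $|I\triangle J|>n/4$, say with $|I\setminus J|>n/8$. They also satisfy $|g_I(c)-g_J(c)|\le8\delta g(c)$ for all $c$. Delete the points of $I\setminus J$ and double the weights on $J\setminus I$. The new total is $g-g_I+g_J$.
\end{proof}

\begin{theorem}\label{thm:cost}
Suppose also that $m(\delta/2)\le K\,m(\delta)$ for all $\delta$, where $K\ge2$ is an integer. Then for $\eps\le1/2$, every finite weighted set of uncertain points has a relative $\eps$-coreset of size $O_K(m(\eps)\log(m(\eps)/\eps))$.
\end{theorem}
\begin{proof}
For $\delta_0\le1/2$ put $\delta_j=2^{-j}\delta_0$, $m_j=K^jm(\delta_0)$ and $n_j=Cm_j\log(m_j/\delta_j)$. Then $2\le n_{j+1}/n_j\le K(1+\log2K)$. While the current size lies in $[n_j,n_{j+1})$, apply Lemma~\ref{lem:step} with $\delta_j$ and $m_j$. Each such range takes at most $t=O(\log K)$ steps, so the relative errors sum to at most $16t\delta_0$.

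Choose $\delta_0=2^{-i}\eps$, where $i$ is least with $2^i\ge32t$. The errors then sum to at most $\eps/2$, and compound to at most $\eps$. The final size is below $n_0$, and $m(\delta_0)\le K^im(\eps)$.
\end{proof}

For example, Euclidean $\kappa$-means has relative coresets of size $\tilde O(\kappa\eps^{-2}\min\{\sqrt\kappa,\eps^{-2}\})$~\cite{BCPSS24}, where $\tilde O$ hides powers of $\log(\kappa/\eps)$. Theorem~\ref{thm:cost} gives the same bound for the expected cost of uncertain points, when each realized location is served by its nearest center. The bound depends on neither the dimension nor the number of locations.

\section{Conclusion and Open Questions}

For expected range counts, weighted coresets of uncertain data are as small as those of certain data, up to absolute constants. Several questions remain. How small can the factor $100$ be made, if the size may grow by a constant? Can the logarithm in Theorem~\ref{thm:cost} be removed? What is the optimal size of \emph{unweighted} $\RE$ coresets for rectangles, and of $\RC$ coresets for halfspaces?

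\appendix
\section{Radon Partitions to $\eps$-Coreset}\label{app}

We prove Theorem~\ref{thm:cara}. For a nonnegative vector $\mu$ on the indices, write $|\mu|=\sum\mu_i$ and $v(\mu)=\sum\mu_iv_i$. The plan is to move half of the mass onto a small random sample, and then to recurse on the rest.

A \emph{partial labeling} assigns $+$ or $-$ to some of the elements of a set. A family of them \emph{shatters} a subset if it realizes every pattern of $+$ and $-$ there. The first lemma and its proof are due to Alon, Hanneke, Holzman and Moran~\cite{AHHM21}; we include the proof because we need this form of the bound.

\begin{lemma}\label{lem:dis}
Suppose a nonempty family $\mathcal H$ of partial labelings of $[N]$ shatters no set of more than $\rho$ elements. Let $s=\lfloor\log_2\binom N{\le\rho}\rfloor$. Then there are at most $\binom N{\le s}$ total labelings such that every $h\in\mathcal H$ extends to one of them.
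\end{lemma}
\begin{proof}
Let $S(\mathcal G)$ be the number of sets shattered by $\mathcal G$, and let $\mathcal G_{i,y}=\{h\in\mathcal G:h(i)=y\}$. No set shattered by $\mathcal G_{i,y}$ contains $i$. If both $\mathcal G_{i,+}$ and $\mathcal G_{i,-}$ shatter $U$, then $\mathcal G$ shatters $U\cup\{i\}$. Hence $S(\mathcal G)\ge S(\mathcal G_{i,+})+S(\mathcal G_{i,-})$.

Given $h$, start with $\mathcal G=\mathcal H$ and scan $i=1,\dots,N$. Let $y$ maximize $S(\mathcal G_{i,y})$, with ties going to $+$. If $h(i)=-y$, then record $i$, output $-y$, and replace $\mathcal G$ by $\mathcal G_{i,-y}$. Otherwise output $y$. The output extends $h$ and is determined by the recorded set. Each record at least halves $S(\mathcal G)$, which stays positive because $h\in\mathcal G$. So there are at most $s$ records.
\end{proof}

Let $\lambda$ be a probability distribution on the indices. Call $F$ a \emph{net} for $\lambda$ if, whenever $\lambda(U)>1/4$, the hulls $\conv\{v_i:i\in U\}$ and $\conv\{v_i:i\in F\}$ are at distance at most $\gamma$.

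\begin{lemma}\label{lem:net}
If $t\ge4096\rho$, then $t$ independent samples from $\lambda$ form a net with probability at least $1/2$.
\end{lemma}
\begin{proof}
For a linear functional $q$ of norm at most one and a real $\theta$, label $i$ with $-$ if $q(v_i)\le\theta$, and with $+$ if $q(v_i)>\theta+\gamma$. A set shattered by these partial labelings is $\gamma$-separated, so it has at most $\rho$ elements. If the sample is not a net, then by the separation theorem some labeling is $-$ on the whole sample and $+$ on a set of measure more than $1/4$.

We now use double sampling~\cite{VC71,HW87}. Draw $t$ further samples. If the first sample is not a net, then by Chebyshev's inequality, with probability at least $1/2$, that labeling is $+$ on at least $t/8$ of the new ones.

Condition on the $2t$ samples up to their order, and apply Lemma~\ref{lem:dis} to the $2t$ positions. Using $\binom N{\le x}\le(eN/x)^x$, we get $s\le(t/4096)\log_2(8192e)\le t/256$. So there are at most $(512e)^{t/256}\le2^{t/16}$ total labelings. For a labeling with at least $t/8$ plus signs, a random order puts all of them in the second half with probability at most $2^{-t/8}$. The failure probability is therefore at most $2\cdot2^{-t/16}\le1/2$.
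\end{proof}

\begin{lemma}\label{lem:move}
Let $F$ be a net for $\lambda$, and let $\mu\ge0$. Maximize $|\mu'|$ over all pairs $(\mu',\nu)$ with
\[
0\le\mu'\le\mu,\quad\nu\ge0,\quad\supp\nu\subset F,\quad|\nu|=|\mu'|,\quad\|v(\mu')-v(\nu)\|\le\gamma|\mu'| .
\]
Every maximizer satisfies $\lambda(\supp(\mu-\mu'))\le1/4$.
\end{lemma}
\begin{proof}
The feasible set is compact and contains $(0,0)$. Suppose $U=\supp(\mu-\mu')$ has measure more than $1/4$. Then there are probability vectors $a$ on $U$ and $b$ on $F$ with $\|v(a)-v(b)\|\le\gamma$. For small $\tau>0$ the pair $(\mu'+\tau a,\nu+\tau b)$ is feasible and has larger mass.
\end{proof}

We call one application of this lemma, with $F$ a sample of size $t$ from $\lambda$, a \emph{transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:cara}]
Let $t=\lceil4096\rho\rceil$, $m=t+\lceil3t/\eta\rceil$ and $\kappa=3t/(m-t)\le\eta$. We claim that every $\mu\ge0$ can be replaced by a nonnegative vector of the same mass, supported on at most $m$ indices of $\supp\mu$, with error at most $(1+\kappa)\gamma|\mu|$. We use induction on the size of the support. If it is at most $m$, there is nothing to do.

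\emph{Move half of the mass.} Let $\lambda$ be the average of $\mu/|\mu|$ and the uniform distribution on $\supp\mu$. A transfer replaces a part $\mu'$ of $\mu$ by a vector $\nu$ on at most $t$ indices, with error at most $\gamma|\mu'|$. The remainder $\xi=\mu-\mu'$ has $\lambda(\supp\xi)\le1/4$. So it has at most half the support of $\mu$, and $|\xi|\le|\mu|/2$.

\emph{Recurse.} By induction, replace $\xi$ by $\xi_1$ on at most $m$ indices, with error at most $(1+\kappa)\gamma|\xi|$.

\emph{Make room.} If $\xi_1$ has at most $m-t$ indices, put $\xi_2=\xi_1$. Otherwise let $J$ be its $3t$ lightest indices, which have total mass at most $\kappa|\xi|$. Apply a transfer to $\xi_1$ restricted to $J$, with $\lambda$ uniform on $J$. Afterwards the mass of $J$ sits on at most $t+3t/4\le2t$ indices. The resulting vector $\xi_2$ has at most $m-t$ indices, and the added error is at most $\kappa\gamma|\xi|$.

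The output $\nu+\xi_2$ has at most $m$ indices. Its error is at most
\[
\gamma|\mu'|+(1+2\kappa)\gamma|\xi|=\gamma|\mu|+2\kappa\gamma|\xi|\le(1+\kappa)\gamma|\mu| .
\]
This proves the claim.

For the algorithm, note that in the maximum norm a transfer is a linear program. The recursion makes at most $2\log_2n$ transfers. It uses only the conclusion of Lemma~\ref{lem:move}, which can be checked directly. Try $t=1,2,4,\dots$ in turn. Repeat each transfer with fresh samples until the check passes, and abandon the current $t$ after $\lceil3\log_2n\rceil$ consecutive failures. Any completed run meets the error bound, and a run with $m\ge n$ always completes. By Lemma~\ref{lem:net}, the first run with $t\ge4096\rho$ completes with probability at least $1-2n^{-3}\log_2n\ge1-1/n$. In total $O(\log^3n)$ programs are solved.
\end{proof}

\end{document}
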